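\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\renewenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}{Construction}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bc}{\bm{c}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bth}{\bm{\theta}}
\allowdisplaybreaks

\begin{document}
\title{Tight Bounds for Single-Error Correction in Analog Codes of Arbitrary Redundancy}
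\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma_2(n,n-r)$ be the smallest ratio between outlying errors and tolerable noise at which a real linear $[n,n-r]$ code can correct one error. Recent work has shown that it has order $n^{1+1/(r-1)}$ when $r$ is fixed. We determine it up to absolute constant factors for all $n>r\ge2$:
\[
\Gamma_2(n,n-r)\asymp\frac{n^{1+\frac1{r-1}}}{r}\,
\min\left\{\sqrt r,\ \sqrt{\log n},\ \frac{\log n}{\log r}\right\}.
\]
In particular, Roth's spherical-code construction with logarithmic redundancy has optimal order, and correction is possible at a constant multiple of the detection threshold only if $r\ge n^{\Omega(1)}$. The lower bound combines a low-entropy decomposition of the columns of a parity-check matrix with a Gaussian estimate for the zonotope that they generate. The upper bound uses unions of orthonormal bases and disjunct matrices. For every fixed $m\ge3$, we also determine the order of the multiple-error parameter $\Gamma_m(n,n-r)$ when $r\ge25m^2\log n$.
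\end{abstract}

\section{Introduction}

Resistive crossbars multiply a real vector by a real matrix quickly, but only approximately. Each output entry carries a small amount of noise, and a few entries may be grossly wrong. Roth~\cite{Roth} proposed to protect such a computation with a linear code $\cC\subseteq\R^n$. The decoder has to tolerate noise of magnitude at most $\delta$ in every entry and to locate errors of magnitude greater than $\Delta$. The least ratio $\Delta/\delta$ at which it can correct $\tau$ errors and detect $\sigma$ further ones is denoted by $\Gamma_{2\tau+\sigma}(\cC)$. We write $\Gamma_m(n,n-r)$ for the infimum of $\Gamma_m(\cC)$ over all codes of length $n$ and redundancy $r$.

Single-error detection is completely understood. After the partial solution in~\cite{JiangDet}, Li, Jian, Wang, and Wei~\cite{Li} proved that Roth's bound $\Gamma_1(n,n-r)\le2\lceil n/r\rceil$ always holds with equality. For single-error correction, they proved that $\Gamma_2(n,n-2)=1/\sin^2(\pi/2n)$ and that
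\[
\Gamma_2(n,n-r)=O\bigl(n^{1+\frac1{r-1}}\bigr)\qquad\text{for fixed }r.
\]
Jiang, Liu, Huang, and Hou~\cite{JiangCor} then showed that this exponent is optimal, by proving\footnote{We quote the abstract of~\cite{JiangCor}. Its introduction prints $\sqrt{3r}$ in place of $\sqrt3\,r$, but the coefficient in its main theorem has order $1/r$.}
\begin{equation}\label{eq:jiang}
\Gamma_2(n,n-r)\ge\frac{1}{4\pi\sqrt3\,r}\,n^{1+\frac1{r-1}}.
\end{equation}
The coefficients in these two bounds differ by a factor of order $r$. Moreover, for $r\ge\log n$ the right-hand side of~\eqref{eq:jiang} has order $n/r$, which is already implied by the detection bound.

In this paper, we find the order of $\Gamma_2(n,n-r)$ in the whole range of parameters. Logarithms are natural, and $f\asymp g$ means that $f/g$ lies between two positive absolute constants.

\begin{theorem}\label{thm:main}
For all integers $n>r\ge2$,
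\[
\Gamma_2(n,n-r)\asymp
\begin{cases}
\dfrac{n^{1+\frac1{r-1}}}{\sqrt r},& r\le\log n,\\[2ex]
\dfrac nr\sqrt{\log n},&\log n<r\le e^{\sqrt{\log n}},\\[2ex]
\dfrac nr\cdot\dfrac{\log n}{\log r},& r>e^{\sqrt{\log n}}.
\end{cases}
\]
\end{theorem}

In the first range, Theorem~\ref{thm:main} improves both the upper bound of~\cite{Li} and the lower bound of~\cite{JiangCor} by a factor of order $\sqrt r$. In the other two ranges, it shows that correction is more demanding than detection by a factor of order
\[
\psi(n,r)\triangleq\min\left\{\sqrt{\log n},\ \frac{\log n}{\log r}\right\}.
\]
The same factor governs any fixed number of errors.

\begin{theorem}\label{thm:multi}
There are an absolute constant $c>0$ and, for each $m\ge2$, a constant $C(m)$ such that
\[
c\,\frac nr\,\psi(n,r)\le\Gamma_m(n,n-r)\le C(m)\,\frac nr\,\psi(n,r)
\qquad\text{whenever }25m^2\log n\le r<n.
\]
\end{theorem}

We do not determine the best constants, nor the order of $\Gamma_m$ for $m\ge3$ and sublogarithmic $r$.

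Several earlier constructions fit into this picture. Roth obtained $\Gamma_2\le2\lceil2n/r\rceil$ for $n\le r(r-1)$ in~\cite{Roth}, and $\Gamma_2=O(n/\sqrt r)$ for $r=\Theta(\log n)$ from spherical codes~\cite{Roth,RothITW}. Wei and Roth~\cite{WeiRoth} showed that the latter codes handle multiple errors. They also used disjunct matrices to obtain $\Gamma_2\le2(\ell+1)n/r$ for $n=q^{\ell+1}$ and $r=(\ell+1)q$, with $q$ a prime power that is large enough in terms of $\ell$. By Theorem~\ref{thm:main}, the spherical codes have optimal order, and so do the disjunct-matrix codes as long as $\ell=O(\sqrt{\log n})$. Song and Cai treated $r=3$ (see~\cite[Table~I]{Li}). Further geometric constructions and formulas for the heights of a given code appear in~\cite{Zhu,Height}. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\caption{Orders of Magnitude of Bounds on $\Gamma_2(n,n-r)$}\label{tab}
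\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{cccc}
\hline\hline
Redundancy & Earlier lower bound & Earlier upper bound & Theorem~\ref{thm:main}\\
\hline
Fixed $r$, large $n$ & $n^{1+\frac1{r-1}}/r$~\cite{JiangCor} & $n^{1+\frac1{r-1}}$~\cite{Li} & $n^{1+\frac1{r-1}}/\sqrt r$\\
$r=\Theta(\log n)$ & $n/r$~\cite{Li,JiangCor} & $n/\sqrt r$~\cite{RothITW} & $n/\sqrt r$\\
$r=(\ell+1)q$, $n=q^{\ell+1}$ & $n/r$~\cite{Li,JiangCor} & $\ell n/r$~\cite{WeiRoth} & $\min\{\ell,\sqrt{\log n}\}\,n/r$\\
\hline\hline
\end{tabular}
\end{table}

The main work is in the lower bound. As in~\cite{Roth,Li,JiangCor}, we start from the fact that the columns of a parity-check matrix are well separated in the norm of the zonotope that they generate. The number of separated points is controlled by the mean norm of a Gaussian vector. For zonotopes, the classical estimate of this mean loses a factor $\sqrt{\log r}$~\cite{BLM,Talagrand}, and the cube shows that the loss is real. We prove that it falls to $\sqrt{1+(\log r)/\kappa}$ once about $\kappa\log r$ nats of information on a random column have been revealed. The idea of paying entropy for small conditional covariances is taken from the decomposition theorems of Eldan~\cite{Eldan} and their antecedents; see also~\cite{EM}. We need to control quadratic forms as well, and we do so with a von Neumann entropy potential.

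Section~\ref{sec:pre} collects definitions and tools. Section~\ref{sec:lower} proves the lower bound of order $\psi(n,r)\,n/r$, and Section~\ref{sec:small} strengthens it for $r\le\log n$. Both depend on the Gaussian estimate just described, whose proof occupies Section~\ref{sec:proof}. Section~\ref{sec:upper} gives the matching upper bounds.

\section{Preliminaries}\label{sec:pre}

Let $[n]\triangleq\{0,\ldots,n-1\}$. We use $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. Entropy and mutual information are written $\Ent$ and $\MI$. The symbols $\bg,\bg'$ always denote independent standard Gaussian vectors, and $c_1,C_0,C_1,\ldots$ are positive absolute constants.

For a nonzero $\bc\in\R^n$ and $m\in[n]$, the $m$-height $h_m(\bc)\in[1,\infty]$ is the largest absolute value of an entry of $\bc$ divided by the $(m+1)$st largest. For a linear code $\cC\ne\{\bm0\}$, put
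\[
h_m(\cC)\triangleq\sup_{\bc\in\cC\setminus\{\bm0\}}h_m(\bc),\qquad
\Gamma_m(\cC)\triangleq2h_m(\cC)+2.
\]
This agrees with the decoding interpretation given above~\cite{Roth,WeiRoth}. Note that $\Gamma_m(\cC)$ is nondecreasing in $m$ and does not increase on passing to a subcode. We use the following result.

\begin{theorem}[\cite{Li}]\label{thm:li}
If $0<r<n$, then every real linear $[n,n-r]$ code satisfies $\Gamma_1(\cC)\ge2\lceil n/r\rceil$.
\end{theorem}

\subsection{Separation of the columns}

In Sections~\ref{sec:lower}--\ref{sec:proof}, $\cC$ is an $[n,n-r]$ code with $n>r\ge2$ and $\Gamma_2(\cC)<\infty$, and $H=(\bh_i)_{i\in[n]}$ is an $r\times n$ parity-check matrix of $\cC$. Define
\[
Z\triangleq\Bigl\{\frac rn\sum_{i\in[n]}\epsilon_i\bh_i:\ |\epsilon_i|\le1\Bigr\},
\qquad K\triangleq\frac{r\,\Gamma_2(\cC)}{2n}.
\]
Since $H$ has rank $r$, the zonotope $Z$ is the unit ball of a norm $\|\cdot\|_Z$ on $\R^r$. Theorem~\ref{thm:li} gives $K\ge1$. The next lemma is one direction of Roth's geometric description of $\Gamma_2$~\cite{Roth}.

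\begin{lemma}\label{lem:sep}
For all $i\ne j$ and $\alpha\in\R$, we have $\|\bh_i-\alpha\bh_j\|_Z\ge1/K$.
\end{lemma}
\begin{proof}
Otherwise, $t(\bh_i-\alpha\bh_j)=H\bm\epsilon$ for some $t>\Gamma_2(\cC)/2$ and $\|\bm\epsilon\|_\infty\le1$. Let $\bm e_i$ denote the $i$th unit vector. The codeword $t\bm e_i-t\alpha\bm e_j-\bm\epsilon$ has $i$th entry at least $t-1$, and its entries outside $\{i,j\}$ are at most $1$ in absolute value. Its $2$-height is therefore at least $t-1>h_2(\cC)$, which is impossible.
\end{proof}

\subsection{Gaussian estimates}

For $\Sigma\succeq0$, let $M(\Sigma)$ be the expected $Z$-norm of a centered Gaussian vector with covariance $\Sigma$. Adding independent Gaussian vectors and using Jensen's inequality and the triangle inequality, we see that, for $a,b\ge0$ and $\Sigma_1,\Sigma_2\succeq0$,
\begin{equation}\label{eq:mono}
\Sigma\preceq a^2\Sigma_1+b^2\Sigma_2
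\quad\Longrightarrow\quad
M(\Sigma)\le aM(\Sigma_1)+bM(\Sigma_2).
\end{equation}

\begin{proposition}[Maurey--Pisier inequality~\cite{Pisier}]\label{prop:MP}
If $F:\R^d\to\R^d$ is smooth with bounded Jacobian $F'$, then, for every norm $\|\cdot\|_*$,
\[
\E\|F(\bg)-\E F(\bg)\|_*\le\frac\pi2\,\E\|F'(\bg)\bg'\|_*.
\]
\end{proposition}

\begin{proposition}[{\cite[Theorem~4.1.1]{Tropp}}]\label{prop:NCK}
If $D_k$ are finitely many symmetric $d\times d$ matrices and $g_k$ are independent standard Gaussian variables, then
\[
\E\Bigl\|\sum_kg_kD_k\Bigr\|\le\sqrt{2\log(2d)}\,\Bigl\|\sum_kD_k^2\Bigr\|^{1/2}.
\]
\end{proposition}

The last tool is the dual Sudakov inequality of Pajor and Tomczak-Jaegermann. We recall Talagrand's proof~\cite[Section~3.3]{LT}.

\begin{lemma}\label{lem:sud}
Let $\R^d\subseteq\R^r$ be a coordinate subspace, $d\ge1$, and let $M=\E\|\bg\|_Z$ for $\bg$ standard in $\R^d$. If $\bz_1,\ldots,\bz_N\in\R^d$ satisfy $\|\bz_k\|\le2$ and $\|\bz_k-\bz_l\|_Z\ge1/K$ for $k\ne l$, then $N\le2e^{32K^2M^2}$.
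\end{lemma}
\begin{proof}
The symmetric set $U=\{\bx\in\R^d:\|\bx\|_Z<2M\}$ has Gaussian measure $\gamma(U)\ge1/2$ by Markov's inequality. For every $\bv\in\R^d$,
\[
\gamma(\bv+U)=e^{-\|\bv\|^2/2}\int_U\cosh\ip{\bv}{\bx}\,d\gamma(\bx)\ge\tfrac12e^{-\|\bv\|^2/2}.
\]
The sets $4KM\bz_k+U$ are disjoint, and each has measure at least $\frac12e^{-32K^2M^2}$.
\end{proof}

\section{Lower bound for arbitrary redundancy}\label{sec:lower}

Let $J$ be uniformly distributed on $[n]$. A \emph{label} is a finitely valued random variable $Y$ defined jointly with $J$; it need not be a function of $J$. The \emph{residual} of $Y$ and its scaled covariance are
\[
\bx_Y\triangleq\bh_J-\E[\bh_J\mid Y],\qquad
\Sigma_Y\triangleq r\,\E[\bx_Y\bx_Y^T].
\]
Replacing $H$ by $GH$, with $G$ invertible, changes neither $\cC$ nor any of the numbers $M(\Sigma_Y)$. For one given label $Y$, we may thus assume that $\Sigma_Y$ is the orthogonal projection onto a coordinate subspace $\R^d$. We then say that $H$ is \emph{normalized at $Y$}. In this case,
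\begin{equation}\label{eq:norm}
\bx_Y\in\R^d,\qquad \E\|\bx_Y\|^2=\frac dr\le1,\qquad
M(\Sigma_Y)=\E\|\bg\|_Z,
\end{equation}
where $\bg$ is standard in $\R^d$.

The following theorem is the core of the paper. Its proof takes several steps and is postponed to Section~\ref{sec:proof}.

\begin{theorem}[Residual Estimate]\label{thm:core}
For every $\kappa>0$, there is a label $Y$ such that
\[
\MI(J;Y)\le2\kappa(\log r+3)+1+\frac{\log n}{12}
\qquad\text{and}\qquad
M(\Sigma_Y)\le C_0\sqrt{1+\frac{\log r}{\kappa}}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
We have $\log n\le C_1(K^2+K\log r)$. Consequently, $K\ge c_1\psi(n,r)$.
\end{theorem}
\begin{proof}
Take the label $Y$ of Theorem~\ref{thm:core} with $\kappa=K$, normalize $H$ at $Y$, and put $M=M(\Sigma_Y)$. By~\eqref{eq:norm}, the event $\|\bx_Y\|\le2$ has probability at least $3/4$. For a fixed value of $Y$, the residuals belonging to two different values $i,j$ of $J$ differ by $\bh_i-\bh_j$. Lemmas~\ref{lem:sep} and~\ref{lem:sud} therefore show that at most $2e^{32K^2M^2}$ values of $J$ are compatible with this event and the given value of $Y$. (If $d=0$, only one is.) Conditioning on whether the event occurs gives
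\[
\Ent(J\mid Y)\le\log2+(\log2+32K^2M^2)+\frac{\log n}4.
\]
Since $\log n=\MI(J;Y)+\Ent(J\mid Y)$, we obtain
\[
\frac23\log n\le2K(\log r+3)+1+2\log2+32C_0^2(K^2+K\log r).
\]
The first assertion follows because $K\ge1$. One of $K^2$ and $K\log r$ is then at least $(\log n)/(2C_1)$, which gives the second.
\end{proof}

This proves the lower bounds in Theorem~\ref{thm:multi} and in the last two cases of Theorem~\ref{thm:main}.

\section{Lower bound for small redundancy}\label{sec:small}

The proof of~\eqref{eq:jiang} in~\cite{JiangCor} puts the zonotope in John's position and packs spherical caps. To gain the factor $\sqrt r$, we use Lewis' position~\cite{Lewis} and pack tubes shaped like $Z$ itself. The volume estimate below is in the spirit of Ball~\cite{Ball}.

\begin{lemma}\label{lem:lewis}
The matrix $H$ can be chosen so that $\sum_i\|\bh_i\|=n$, the set $Z$ lies in the Euclidean ball of radius $\sqrt r$ about the origin, and the orthogonal projection of $Z$ onto any hyperplane has volume at least $2^{r-1}$.
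\end{lemma}
\begin{proof}
All columns are nonzero by Lemma~\ref{lem:sep}. Since they span $\R^r$, the sum $\sum_i\|G\bh_i\|$ attains a minimum over the matrices $G$ of determinant $1$. Replace $H$ by a multiple of the minimizing $GH$ for which $\sum_i\|\bh_i\|=n$. Differentiating along $e^{tB}$, where $\tr B=0$, shows that $\sum_i\bh_i\bh_i^T/\|\bh_i\|$ is a multiple of $I$. Thus, with $\bth_i=\bh_i/\|\bh_i\|$ and $a_i=r\|\bh_i\|/n$,
\[
\sum_ia_i=r,\qquad\sum_ia_i\bth_i\bth_i^T=I,\qquad Z=\sum_i[-a_i\bth_i,a_i\bth_i].
\]
By the Cauchy--Schwarz inequality, $\sum_ia_i|\ip{\bu}{\bth_i}|\le\sqrt r\|\bu\|$ for all $\bu$, which is the asserted inclusion.

Let $\bth_i'$ be the projection of $\bth_i$ onto a given hyperplane. For $\cJ\subseteq[n]$ of size $r-1$, put $a_\cJ=\prod_{i\in\cJ}a_i$, and let $D_\cJ$ be the absolute value of the determinant of $(\bth_i')_{i\in\cJ}$ in that hyperplane. Then $D_\cJ\le1$. By the volume formula for zonotopes~\cite{Shephard} and the Cauchy--Binet formula, the projection of $Z$ has volume
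\[
2^{r-1}\sum_\cJ a_\cJ D_\cJ\ge2^{r-1}\sum_\cJ a_\cJ D_\cJ^2
=2^{r-1}\det\Bigl(\sum_ia_i\bth_i'\bth_i'^T\Bigr)=2^{r-1}.
\]
\end{proof}

\begin{theorem}\label{thm:small}
If $r\le\log n$, then $\Gamma_2(\cC)\ge n^{1+\frac1{r-1}}/(C_2\sqrt r)$.
\end{theorem}
\begin{proof}
Since $\log n\ge r$ and $\log r\le\sqrt r$, Theorem~\ref{thm:lower} gives $K\ge c_1\sqrt r$. Choose $H$ as in Lemma~\ref{lem:lewis}. At least $n/2$ indices satisfy $\|\bh_i\|\le2$. For each of them, let
\[
T_i=\Bigl\{t\bth_i+\bz:\ 1\le t\le2,\ \|\bz\|_Z<\frac1{4K}\Bigr\}.
\]
For two such indices $i\ne j$ and $t,t'\in[1,2]$, Lemma~\ref{lem:sep} gives
\[
\|t\bth_i-t'\bth_j\|_Z\ge\frac{t}{\|\bh_i\|K}\ge\frac1{2K}.
\]
Hence the sets $T_i$ are disjoint. A line parallel to $\bth_i$ that meets $T_i$ does so in an interval of length at least $1$. So $T_i$ has volume at least $2^{r-1}(4K)^{-(r-1)}=(2K)^{-(r-1)}$.

All the $T_i$ lie in the ball of radius $2+\sqrt r/(4K)\le2+1/(4c_1)$. The unit ball has volume at most $(2\pi e/r)^{r/2}$. Therefore, for some $C_3\ge1$,
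\[
\frac n2(2K)^{-(r-1)}\le\Bigl(\frac{C_3}{\sqrt r}\Bigr)^r.
\]
Taking $(r-1)$st roots and using $1\le r/(r-1)\le2$, we get $2K\ge\sqrt r\,n^{1/(r-1)}/(2C_3^2)$. It remains to recall that $\Gamma_2(\cC)=2Kn/r$.
\end{proof}

\section{Proof of the residual estimate}\label{sec:proof}

We need three lemmas. The first produces a label under which linear and quadratic functions have small conditional variance.

\begin{lemma}\label{lem:dec}
Let $X$ be a finitely valued random variable, and let $\bz$ be a function of $X$ with values in the unit ball of $\R^d$, where $d\le r$. For every $\kappa>0$, there is a finitely valued $W$, defined jointly with $X$, such that $\MI(X;W)\le\kappa(\log r+3)$ and the following holds. With $\bxi=\bz-\E[\bz\mid W]$ and $A=\E[\bxi\bxi^T\mid W]$,
\begin{equation}\label{eq:dec}
A\preceq\frac I\kappa,\qquad
\Var(\bxi^TB\bxi\mid W)\le\frac{\tr(AB^2)}\kappa
\quad\text{for every symmetric }B.
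\end{equation}
\end{lemma}
\begin{proof}
For a distribution $\nu$ on the values of $X$, let $A_\nu$ be the covariance of $\bz$ under $\nu$, so that $\tr A_\nu\le1$. Put
\[
\varphi(t)=t\log t-2t,\qquad\Theta(\nu)=\Ent(\nu)+\kappa\tr\varphi(A_\nu),
\]
with $\varphi(0)=0$. Writing $\tau=\tr A_\nu$, we have by convexity
\begin{equation}\label{eq:range}
0\ge\tr\varphi(A_\nu)\ge\tau\log(\tau/r)-2\tau\ge-\log r-3.
\end{equation}
Let $\mu$ be the law of $X$. Among all finite convex decompositions $\mu=\sum_wp_w\nu_w$ with $p_w>0$, choose one that maximizes $\sum_wp_w\Theta(\nu_w)$. It exists because the graph of $\Theta$ is a compact subset of a finite-dimensional space, and so has a compact convex hull. Let $W=w$ with probability $p_w$, and let $X$ have law $\nu_w$ given $W=w$. Comparing with the trivial decomposition and using~\eqref{eq:range}, we find
\[
\MI(X;W)=\Ent(\mu)-\sum_wp_w\Ent(\nu_w)\le\kappa(\log r+3).
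\]

Fix a component $\nu=\nu_w$ and write $A=A_\nu$. If $A=0$, there is nothing to prove. Let $f$ be a function with $\E_\nu f=0$, and put $\nu_\epsilon=(1+\epsilon f)\nu$ for small $|\epsilon|$. We could replace $\nu$ by the equal mixture of $\nu_\epsilon$ and $\nu_{-\epsilon}$. Maximality thus implies that the second derivative of $\Theta(\nu_\epsilon)$ at $0$ is nonpositive.

The second derivative of $\Ent(\nu_\epsilon)$ at $0$ is $-\E_\nu f^2$. Also,
\[
A_{\nu_\epsilon}=A+\epsilon D-\epsilon^2\bu\bu^T,\qquad
D=\E_\nu[f\bxi\bxi^T],\quad\bu=\E_\nu[f\bxi].
\]
The ranges of all these matrices lie in the range of $A$. We work in this subspace, in an orthonormal eigenbasis of $A$ with eigenvalues $\lambda_a\in(0,1]$. The divided-difference formula~\cite[Section~V.3]{Bhatia} shows that the second derivative of $\tr\varphi(A_{\nu_\epsilon})$ at $0$ is
\[
\sum_{a,b}\frac{\log\lambda_a-\log\lambda_b}{\lambda_a-\lambda_b}\,D_{ab}^2
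-2\bu^T(\log A-I)\bu,
\]
where the quotient means $1/\lambda_a$ if $\lambda_a=\lambda_b$. The logarithmic mean is at most the arithmetic mean, and $\log A\preceq0$. Hence
\begin{equation}\label{eq:hess}
\sum_{a,b}\frac{2D_{ab}^2}{\lambda_a+\lambda_b}+2\|\bu\|^2\le\frac{\E_\nu f^2}\kappa.
\end{equation}

First take $f=\ip{\bv}{\bxi}$, where $\bv$ is a unit eigenvector with eigenvalue $\lambda_a$. Then $\bu=\lambda_a\bv$ and $\E_\nu f^2=\lambda_a$, so $\lambda_a\le1/(2\kappa)$. Next take $f=\bxi^TB\bxi-\tr(AB)$. By the Cauchy--Schwarz inequality and~\eqref{eq:hess},
\[
\E_\nu f^2=\sum_{a,b}B_{ab}D_{ab}
\le\Bigl(\sum_{a,b}\frac{\lambda_a+\lambda_b}2B_{ab}^2\Bigr)^{1/2}\Bigl(\frac{\E_\nu f^2}\kappa\Bigr)^{1/2}.
\]
The sum in parentheses is at most $\tr(AB^2)$, and~\eqref{eq:dec} follows.
\end{proof}

The second lemma turns~\eqref{eq:dec} into a bound on a random matrix. Its last step is a self-bounding argument of the kind used by Rudelson~\cite{Rudelson}. From now on, $\E$ averages over the finitely valued variables, while $\E_{\bg}$ averages over Gaussian vectors independent of them. Put
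\[
\beta\triangleq1+\frac{\log r}\kappa.
\]

\begin{lemma}\label{lem:chaos}
Let $W$ and $\bxi\in\R^d$ be finitely valued, $1\le d\le r$, and let $A=\E[\bxi\bxi^T\mid W]$. Assume~\eqref{eq:dec}, together with $\|\bxi\|\le2$, $\tr A\le1$, and $r\E A\preceq I$. Then the matrix $Q(\bg)\triangleq r\E[\ip{\bg}{\bxi}^2\bxi\bxi^T]$ satisfies
\[
\E_{\bg}\|Q(\bg)\|\le90\beta.
\]
\end{lemma}
\begin{proof}
We first treat the simpler matrix $P(\bg)=r\E[\ip{\bg}{A\bg}A]$. Fix a value of $A$, with eigenvalues $\lambda_a\le1/\kappa$. Then
\[
\E_{\bg}e^{\kappa\ip{\bg}{A\bg}/4}=\prod_a(1-\kappa\lambda_a/2)^{-1/2}\le e^{\kappa\tr A/2}\le e^{\kappa/2}.
\]
So $\ip{\bg}{A\bg}>2+t$ has probability at most $e^{-\kappa t/4}$. With $s=2+4(\log r)/\kappa$, integration gives $\E_{\bg}(\ip{\bg}{A\bg}-s)_+\le4/(\kappa r)$. Since $A\preceq I$ and $r\E A\preceq I$, we have $\|P(\bg)\|\le s+r\E(\ip{\bg}{A\bg}-s)_+$. Therefore
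\begin{equation}\label{eq:p}
p\triangleq\E_{\bg}\|P(\bg)\|\le s+\frac4\kappa\le10\beta.
\end{equation}

Now define a symmetric bilinear map, with values in the symmetric matrices, by
\[
D(\bg,\bg')=r\E[\ip{\bg}{\bxi}\ip{\bg'}{\bxi}\bxi\bxi^T]-r\E[A(\bg\bg'^T+\bg'\bg^T)A].
\]
Because $A\bg\bg^TA\preceq\ip{\bg}{A\bg}A$, we have $\|Q(\bg)\|\le\|D(\bg,\bg)\|+2\|P(\bg)\|$. The mean
\[
\E_{\bg}D(\bg,\bg)=r\E[\|\bxi\|^2\bxi\bxi^T]-2r\E[A^2]
\]
lies between $-2I$ and $4I$. Furthermore, $D(\bg,\bg)-D(\bg',\bg')=D(\bg-\bg',\bg+\bg')$ has the same law as $2D(\bg,\bg')$. By Jensen's inequality,
\begin{equation}\label{eq:q}
q\triangleq\E_{\bg}\|Q(\bg)\|\le2p+4+2\E_{\bg,\bg'}\|D(\bg,\bg')\|.
\end{equation}

Fix $\bg$ and write $D(\bg,\bg')=\sum_kg_k'D_k$. For a unit vector $\bv$, the number $\bv^T(\sum_kD_k^2)\bv$ is the squared Frobenius norm of the linear map $\bg'\mapsto D(\bg,\bg')\bv$. The matrix of this map is $N_1-N_2$, where
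\[
N_1=r\E[f\bxi\bxi^T],\qquad N_2=r\E[A\bg\bv^TA],\qquad
f=\ip{\bg}{\bxi}\ip{\bv}{\bxi}-\ip{\bg}{A\bv}.
\]
Here $\E[f\mid W]=0$ and $r\E f^2\le\bv^TQ(\bg)\bv\le\|Q(\bg)\|$. For symmetric $B$, the second part of~\eqref{eq:dec} gives
\begin{align*}
\tr(BN_1)&=r\E\bigl[f\cdot(\bxi^TB\bxi-\tr(AB))\bigr]\\
&\le(r\E f^2)^{1/2}\Bigl(\frac{r\E\tr(AB^2)}\kappa\Bigr)^{1/2}
\le\Bigl(\frac{\|Q(\bg)\|}\kappa\Bigr)^{1/2}\|B\|_F.
\end{align*}
For arbitrary $B$, the first part of~\eqref{eq:dec} gives $\|A\bv\|^2\le\ip{\bv}{A\bv}/\kappa$, and so
\begin{align*}
\tr(B^TN_2)&=r\E\ip{A^{1/2}\bg}{A^{1/2}BA\bv}
\le r\E\bigl[\|A^{1/2}\bg\|\,\|A\bv\|\,\|A^{1/2}B\|_F\bigr]\\
&\le\Bigl(\frac{r\E[\ip{\bg}{A\bg}\ip{\bv}{A\bv}]}\kappa\Bigr)^{1/2}\bigl(r\E\tr(B^TAB)\bigr)^{1/2}
\le\Bigl(\frac{\|P(\bg)\|}\kappa\Bigr)^{1/2}\|B\|_F.
\end{align*}
Taking $B=N_1$ and $B=N_2$, respectively, we conclude that
\[
\Bigl\|\sum_kD_k^2\Bigr\|^{1/2}\le\frac{\|Q(\bg)\|^{1/2}+\|P(\bg)\|^{1/2}}{\sqrt\kappa}.
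\]
Apply Proposition~\ref{prop:NCK}, using $2\log(2d)\le4\log r$, and average over $\bg$. Then~\eqref{eq:q} and~\eqref{eq:p} give
\[
q\le2p+4+4\sqrt\beta\,(\sqrt q+\sqrt p)\le\frac q2+45\beta.
\]
Since $q$ is finite, the lemma follows.
\end{proof}

The third lemma shows that any label can be refined so that $M(\Sigma_Y)$ contracts, up to an additive term.

\begin{lemma}\label{lem:step}
For every label $Y$, every $\kappa>0$, and every $T\ge2$, there is a label $Y'$ such that
\begin{align}
\MI(J;Y')&\le\MI(J;Y)+\kappa(\log r+3)+\frac2T+\frac{\log n}{T^2},\label{eq:stepI}\\
M(\Sigma_{Y'})&\le C_4T^3\sqrt\beta+\frac1{32}M(\Sigma_Y).\label{eq:stepM}
\end{align}
\end{lemma}
\begin{proof}
Normalize $H$ at $Y$. If $d=0$, take $Y'=Y$. Otherwise, we work in $\R^d$ and put $M=M(\Sigma_Y)$.

Let $U=J$ if $\|\bx_Y\|>T$, and let $U=*$ otherwise. By~\eqref{eq:norm}, the first case has probability $\eta\le T^{-2}$. The binary entropy of $\eta$ is at most $2\sqrt\eta$, so $\Ent(U)\le2/T+(\log n)/T^2$. Put $\bz=\bx_Y/T$ if $U=*$, and $\bz=\bm0$ otherwise. Conditionally on each value of $(Y,U)$, the vector $\bz$ is a function of $J$ with values in the unit ball. Apply Lemma~\ref{lem:dec} to each of these conditional laws to obtain $W$, and set $Y'=(Y,U,W)$. The chain rule gives~\eqref{eq:stepI}.

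We have
\[
\bxi\triangleq\bz-\E[\bz\mid Y']=\bx_{Y'}/T;
\]
when $U\ne*$, both sides vanish. By the law of total covariance, $\Sigma_{Y'}\preceq\Sigma_Y$. Hence
\[
S\triangleq r\E[\bxi\bxi^T]=\Sigma_{Y'}/T^2\preceq I.
\]
Since $\|\bz\|\le1$, all the hypotheses of Lemma~\ref{lem:chaos} hold for $\bxi$, with $Y'$ as the conditioning variable.

If $a$ is a function of $(J,Y')$ with $|a|\le1$, then
\begin{equation}\label{eq:inZ}
r\E[a\,\bx_{Y'}]=r\E\bigl[(a-\E[a\mid Y'])\bh_J\bigr]
=\frac rn\sum_{i\in[n]}\E\bigl[a-\E[a\mid Y']\bigm|J=i\bigr]\,\bh_i\in2Z.
\end{equation}
Let $L=64T\sqrt{90\beta}$, and write
\[
S\bg=rL\,\E\Bigl[\sin\Bigl(\frac{\ip{\bg}{\bxi}}L\Bigr)\bxi\Bigr]+F(\bg).
\]
By~\eqref{eq:inZ}, the first term has $Z$-norm at most $2L/T\le L$. The remainder $F$ is odd, so it has Gaussian mean zero. Its Jacobian is symmetric and bounded, and
\[
0\preceq F'(\bg)=r\E\Bigl[\Bigl(1-\cos\frac{\ip{\bg}{\bxi}}L\Bigr)\bxi\bxi^T\Bigr]\preceq\frac{Q(\bg)}{2L^2}.
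\]
For fixed $\bg$, the vector $F'(\bg)\bg'$ is Gaussian with covariance at most $\|F'(\bg)\|^2I$. By~\eqref{eq:mono}, its expected $Z$-norm is at most $\|F'(\bg)\|M$. Proposition~\ref{prop:MP} and Lemma~\ref{lem:chaos} now yield
\[
M(S^2)=\E_{\bg}\|S\bg\|_Z\le L+\frac\pi2\cdot\frac{90\beta}{2L^2}M\le L+\frac{M}{64^2T^2}.
\]
Finally, $t\le64^2t^2+64^{-2}$ for all real $t$, so $\Sigma_{Y'}=T^2S\preceq(64T^2)^2S^2+64^{-2}I$. By~\eqref{eq:mono},
\[
M(\Sigma_{Y'})\le64T^2M(S^2)+\frac M{64}\le64T^2L+\frac M{32},
\]
which is~\eqref{eq:stepM} with $C_4=64^2\sqrt{90}$.
\end{proof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:core}]
Let $M_*$ be the value of $M(\Sigma_Y)$ for a constant label, and choose a positive integer $N$ with $32^{-N}M_*\le1$. Let $Y_N$ be constant. For $j=N-1,\ldots,0$, obtain $Y_j$ from $Y_{j+1}$ by Lemma~\ref{lem:step}, with parameters $\kappa_j=2^{-j}\kappa$ and $T_j=2^{j+2}$. Since
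\[
\sum_{j\ge0}\kappa_j=2\kappa,\qquad\sum_{j\ge0}\frac2{T_j}=1,\qquad\sum_{j\ge0}\frac1{T_j^2}=\frac1{12},
\]
the label $Y=Y_0$ satisfies the required information bound. Since $1+(\log r)/\kappa_j\le2^j\beta$, iterating~\eqref{eq:stepM} gives
\[
M(\Sigma_{Y_0})\le1+64C_4\sqrt\beta\sum_{j\ge0}\Bigl(\frac{8\sqrt2}{32}\Bigr)^j\le C_0\sqrt\beta.
\]
\end{IEEEproof}

\section{Matching upper bounds}\label{sec:upper}

Both constructions are analyzed through the following criterion. It is the easy direction of the linear-programming duality for heights; see~\cite{Height,JiangCor}.

\begin{lemma}\label{lem:dual}
Let $2\le m\le r<n$, and let $H=(\bh_k)_{k\in[n]}$ have at most $r$ rows. Suppose that, for every $i\in[n]$ and every $\cJ\subseteq[n]\setminus\{i\}$ of size $m-1$, some vector $\bu$ satisfies
\[
\ip{\bu}{\bh_i}=1,\qquad\ip{\bu}{\bh_j}=0\quad(j\in\cJ),\qquad\sum_{k\in[n]}|\ip{\bu}{\bh_k}|\le\Lambda.
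\]
Then $\Gamma_m(n,n-r)\le2\Lambda$.
\end{lemma}
\begin{proof}
Let $\bc\in\ker H$ be nonzero. Let $i$ index its largest entry in absolute value and $\cJ$ the next $m-1$. From $\sum_kc_k\ip{\bu}{\bh_k}=0$, we get $|c_i|\le(\Lambda-1)\max_{k\notin\cJ\cup\{i\}}|c_k|$. Thus $h_m(\bc)\le\Lambda-1$. Now take any $(n-r)$-dimensional subcode of $\ker H$.
\end{proof}

The upper bounds in~\cite{Li} use only the angles between columns. We gain a factor $\sqrt r$ by also requiring the columns to form orthonormal bases, so that few of them correlate strongly with any one vector $\bu$.

\begin{lemma}\label{lem:bases}
Let $b\ge2$ and $t\ge1$ be integers, and let $s=(tb^2)^{-1/(b-1)}$. There are $t$ orthonormal bases of $\R^b$ such that any two of their $tb$ vectors satisfy $1-\ip{\bv}{\bv'}^2\ge s^2$.
\end{lemma}
\begin{proof}
For a fixed unit vector $\bv$ and a uniformly random unit vector $\bth$, the variable $1-\ip{\bv}{\bth}^2$ has density proportional to $x^{(b-3)/2}(1-x)^{-1/2}$ on $(0,1)$. The substitution $x=s^2y$ shows that it is less than $s^2$ with probability at most $s^{b-1}$. Suppose that fewer than $t$ bases have been chosen. A uniformly random orthonormal basis conflicts with them with probability at most $(t-1)b^2s^{b-1}<1$. So another basis can be added.
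\end{proof}

\begin{construction}[Blocks of orthonormal bases]\label{con:bases}
Given $2\le b\le r<n$, put $q=\lfloor r/b\rfloor$ and $t=\lceil n/(qb)\rceil$. Arrange the vectors of Lemma~\ref{lem:bases} as the columns of a $b\times tb$ matrix. Form the block-diagonal matrix with $q$ copies of it, and let $H$ consist of the first $n$ columns.
\end{construction}

\begin{theorem}\label{thm:bases}
For $2\le b\le r<n$,
\begin{equation}\label{eq:up1}
\Gamma_2(n,n-r)\le24\,\frac nr\sqrt b\;n^{\frac1{b-1}}.
\end{equation}
For $m\ge2$ and $25m^2\log n\le r<n$,
\begin{equation}\label{eq:up2}
\Gamma_m(n,n-r)\le45m\,\frac nr\sqrt{\log n}.
\end{equation}
\end{theorem}
\begin{proof}
In Construction~\ref{con:bases}, we have $qb>r/2$, so $t\le3n/r$. Also $tb\le2n$. Given $i$ and $\cJ$, let $\bv$ be the component of $\bh_i$ orthogonal to the span of $(\bh_j)_{j\in\cJ}$. In both cases below, $\bv\ne\bm0$, and we take $\bu=\bv/\|\bv\|^2$. This vector satisfies the two equalities of Lemma~\ref{lem:dual} and is supported on the block of $\bh_i$. Applying the Cauchy--Schwarz inequality to each of the $t$ bases gives
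\[
\sum_k|\ip{\bu}{\bh_k}|\le t\sqrt b\,\|\bu\|\le\frac{3n\sqrt b}{r\|\bv\|}.
\]
If $m=2$, then $1/\|\bv\|\le1/s\le(2bn)^{1/(b-1)}\le4n^{1/(b-1)}$, which proves~\eqref{eq:up1}.

For~\eqref{eq:up2}, take $b=\lceil24m^2\log n\rceil+1\le25m^2\log n$. Since $tb^2\le n^3$, distinct columns satisfy
\[
\ip{\bh_k}{\bh_l}^2\le1-s^2\le2\log\frac1s\le\frac{6\log n}{b-1}\le\frac1{4m^2}.
\]
By diagonal dominance, the Gram matrix of any $m$ columns has all eigenvalues at least $1/2$. Hence $\|\bv\|\ge1/\sqrt2$, and $\Gamma_m(n,n-r)\le6\sqrt2\,(n/r)\sqrt b\le45m(n/r)\sqrt{\log n}$.
\end{proof}

For large $r$, we use the disjunct matrices of Kautz and Singleton~\cite{KS}, as Wei and Roth did in~\cite{WeiRoth}. Our only change is to shorten them in a balanced way, so that every length is covered.

\begin{construction}[Shortened disjunct matrices]\label{con:ks}
Let $q$ be a prime, let $\ell\ge1$, and put $w=(m-1)\ell+1$. Assume that $w\le q$ and $wq\le r<n\le q^{\ell+1}$. Choose $\lceil n/q\rceil$ distinct polynomials over $\mathbb F_q$ of degree at most $\ell$ with zero constant term. Add each of the $q$ constants to each of them, and keep $n$ of the resulting polynomials, say $f_0,\ldots,f_{n-1}$. The rows of $H$ are indexed by $(x,y)\in[w]\times\mathbb F_q$. The entry in row $(x,y)$ and column $k$ is $1$ if $f_k(x)=y$, and $0$ otherwise.
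\end{construction}

\begin{theorem}\label{thm:ks}
Let $m\ge2$ and $r<n$. If $\log n\le\log^2r$ and $\sqrt r\ge6m\log r$, then
\[
\Gamma_m(n,n-r)\le24m\,\frac nr\cdot\frac{\log n}{\log r}.
\]
\end{theorem}
\begin{proof}
Take $\ell=\lceil2\log n/\log r\rceil$. Then $w\le m\ell\le3m\log n/\log r\le3m\log r\le\sqrt r/2$. By Bertrand's postulate, there is a prime $q$ with $r/(2w)\le q\le r/w$. It satisfies $q\ge\sqrt r\ge w$ and $q^{\ell+1}\ge n$, so Construction~\ref{con:ks} applies.

Each row of $H$ contains at most $\lceil n/q\rceil$ ones. Given $i$ and $\cJ$, there are at most $(m-1)\ell<w$ points at which $f_i$ agrees with some $f_j$, $j\in\cJ$. Thus some row has a $1$ in column $i$ and zeros in the columns of $\cJ$. Let $\bu$ be the unit vector selecting that row. Lemma~\ref{lem:dual} gives $\Gamma_m(n,n-r)\le2\lceil n/q\rceil\le8wn/r$.
\end{proof}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:multi}]
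The lower bounds are Theorems~\ref{thm:lower} and~\ref{thm:small}, together with $\Gamma_m\ge\Gamma_2$.

If $r\le\log n$, use~\eqref{eq:up1} with $b=r$. If $r>\log n$, use it with $b=\min\{r,\lceil\log n\rceil+1\}$. Then $b\le3\log n$ and $b-1\ge\frac12\log n$, so $\Gamma_2(n,n-r)=O\bigl((n/r)\sqrt{\log n}\bigr)$. For general $m$, the corresponding bound is~\eqref{eq:up2}. This settles all cases with $r\le e^{\sqrt{\log n}}$.

Suppose finally that $r>e^{\sqrt{\log n}}$, which implies $r>\log n$. If $\sqrt r\ge6m\log r$, apply Theorem~\ref{thm:ks}. Otherwise, $r$ is bounded in terms of $m$, and hence so is $\sqrt{\log n}<\log r$. Since $\psi(n,r)\ge1$, the bounds of the previous paragraph suffice.
\end{IEEEproof}

\end{document}
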